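\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\BZ}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}

\title[Quantized Hall drift beyond Ehrenfest time]{Bloch electrons in non-uniform electric fields: quantized Hall drift beyond Ehrenfest time}
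\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an electron in a crystal of lattice spacing $\e$ subject to a non-uniform external potential $\lambda W$, with $1\ll\lambda\ll 1/\e$. Semiclassical theory predicts an anomalous velocity proportional to the Berry curvature. Wavepacket expansions justify this prediction only up to Ehrenfest time, when its accumulated effect is still smaller than the width of the packet. We prove a transport law at times $t=s/(\lambda\e)$, when the effect is of order one. In every dimension $d\ge2$, for generic $W$, the states of an isolated band are transported in trace norm by the flow $dq/ds=\sigma\nabla W(q)$, where the antisymmetric matrix $\sigma$ is determined by the Chern numbers of the band. Consequently most Bloch wavepackets remain localized and follow this flow, whatever their envelope and whatever the dispersion relation. For $d=2$ and analytic $W$ the law holds with small error at fixed large $\lambda$, uniformly as $\e\downarrow0$. When the Chern numbers vanish and $\lambda$ grows like a power of $1/\e$, most states do not move on any polynomial time scale. The underlying classical system is not assumed integrable, and the drift passes through a dense family of its resonances.
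\end{abstract}

\maketitle
\tableofcontents

\subsection*{Notation and conventions}
\begin{itemize}
\item $\Lambda\subset\R^d$ is a lattice with cell $\Omega$ and dual lattice $\Lambda^*$. The Brillouin torus $\BZ=\R^d/\Lambda^*$ carries the measure $dp$ of total mass one.
\item $x$ is the macroscopic position and $z=x/\e$. We identify $L^2_x$ with $L^2_z$ by the unitary dilation.
\item Repeated coordinate indices $j,l$ are summed. $D^2W$ is the Hessian of $W$, and $\omega:=\nabla W$.
\item $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace norms. For operators, $O(\cdot)$ refers to the operator norm.
\item A \emph{symbol} is a function $a(q,p)=\sum_{m\in\Lambda}a_m(q)e^{im\cdot p}$ on $\R^d\times\BZ$.
\item $\zeta:\R\to[0,1]$ is a smooth even function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.
\item Constants $C,c>0$ do not depend on $\e$ or $\lambda$.
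\end{itemize}

\section{Introduction}
The subject of this paper is the long-time behavior of solutions of
\begin{equation}\label{eq:S}
i\e\de_t\psi=\frac12\Big(-i\e\nabla_x-A\Big(\frac x\e\Big)\Big)^2\psi+V\Big(\frac x\e\Big)\psi+\lambda W(x)\psi,\qquad x\in\R^d,\ d\geq2 .
\end{equation}
The potentials are real and smooth. Both $V$ and the magnetic field $dA$ are $\Lambda$-periodic, and the flux of $dA$ through each lattice parallelogram lies in $2\pi\mathbb Z$. This covers $A=0$, periodic $A$, and, after enlarging the cell, uniform fields of rational flux. The external potential $W$ has strength $\lambda\ge1$.

For an electron in a Bloch band with energy $E(p)$ and Berry curvature $\cF(p)$, the semiclassical equations of motion \cite{KL,CN} read
\begin{equation}\label{eq:sc}
\dot q=\underbrace{\nabla E(p)}_{\text{group velocity}}+\underbrace{\lambda\e\,\cF(p)\nabla W(q)}_{\text{anomalous velocity}},\qquad \dot p=-\lambda\nabla W(q).
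\end{equation}
For $A=0$ and $\lambda=1$, Watson, Lu and Weinstein \cite{WLW} derived these equations for the center of a wavepacket of width $\e^{1/2}$. They found further `particle-field' terms, of the same order as the anomalous velocity, which couple the center to the envelope. Their expansion is valid up to Ehrenfest time $t\sim\ln1/\e$. Over this time the anomalous velocity integrates to $O(\e\ln1/\e)$, far less than the width of the packet. This leaves open whether any of these corrections carries the electron over a macroscopic distance, and if so, where to.

To answer this one must reach times of order $1/(\lambda\e)$. We do so for large $\lambda$, and prove that in the slow time $s=\lambda\e t$ the position obeys
\begin{equation}\label{eq:drift}
\frac{dq}{ds}=\sigma\nabla W(q),\qquad \sigma:=\int_\BZ\cF(p)\,dp .
\end{equation}
The matrix $\sigma$ is quantized. Neither the group velocity, which is much larger than the drift, nor the envelope leaves any trace in the limit.

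The difficulty is that the Hamiltonian $E(p)+\lambda W(q)$ is in general not integrable. The group velocity fails to average out near the hypersurfaces $m\cdot\nabla W(q)=0$, $m\in\Lambda\setminus\{0\}$. These resonances are dense, they typically carry unstable orbits, and the drift has to cross them. We therefore do not approximate the wavefunction or the classical trajectories. Instead we construct observables which are close to functions of position, but are insensitive to what happens inside each resonant zone.

\subsection{Dimensional analysis, meaning of the parameter $\lambda$}
In \cite{WLW} the physical problem is reduced to two dimensionless parameters, $\e$ and a scaled Planck constant $h$:
\[
ih\de_t\psi=-\frac{h^2}2\Delta_x\psi+\frac{h^2}{\e^2}V\Big(\frac x\e\Big)\psi+W(x)\psi .
\]
That work treats $h=\e$. In the time variable $ht/\e$, the general case is \eqref{eq:S} with $A=0$ and $\lambda=\e^2/h^2$. The condition $\lambda\gg1$ says that the potential drop across the sample is large compared with the band width, so that the electron performs Bloch oscillations. The condition $\lambda\e\ll1$ says that the drop across one cell is small compared with the band gap. Throughout we fix an arbitrary $\theta\in(0,\frac12]$ and assume
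\begin{equation}\label{eq:range}
1\le\lambda\le\e^{\theta-1}.
\end{equation}

\subsection{Statement of results}
The operator $H_0=\frac12(-i\nabla_z-A(z))^2+V(z)$ commutes with the magnetic translations $(\tau_mu)(z)=e^{i\phi_m(z)}u(z+m)$. By the flux condition these can be chosen to form a representation of $\Lambda$. The Bloch waves $\Phi_n(z;p)=e^{ip\cdot z}\chi_n(z;p)$ satisfy
\[
H_0\Phi_n=E_n(p)\Phi_n,\qquad \tau_m\Phi_n=e^{im\cdot p}\Phi_n,\qquad\|\Phi_n\|_{L^2(\Omega)}=1 .
\]
We fix $n$ and write $E,\Phi,\chi$. Two assumptions are in force throughout.

\begin{assumption}[Isolated band]
The eigenvalue $E(p)$ is simple for all $p$.
\end{assumption}
\begin{assumption}
The derivatives of $W$ of every order $\ge1$ are bounded.
\end{assumption}

The Berry curvature is $\cF_{jl}=\de_{p_j}\mathcal A_l-\de_{p_l}\mathcal A_j$, where $\mathcal A=i\langle\chi,\nabla_p\chi\rangle_{L^2(\Omega)}$ in any local gauge. For $b,b'\in\Lambda^*$, the number $b\cdot\sigma b'/2\pi$ is an integer, the Chern number of the band on the torus spanned by $b,b'$. If $A=0$, then $\sigma=0$ by time-reversal symmetry. In a planar uniform field with one flux quantum per cell, a weak $V$ broadens each Landau level into an isolated band with Chern number $\pm1$.

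Let $\Gamma_s$ be the flow of \eqref{eq:drift}. It preserves $W$ and Lebesgue measure. Let
\[
U(s):=\exp\big(-is(H_0+\lambda W)/(\lambda\e^2)\big)
\]
be the propagator of \eqref{eq:S} at time $t=s/(\lambda\e)$, and let $P$ be the orthogonal projection onto the band.

\subsection{Dynamics of densities in the band}
For a function $f$ of position, put $T(f):=Pf(x)P$. When $0\le f\le1$, this is the density matrix of independent electrons occupying the band with local filling factor $f$. For $f\in L^1(\R^d)$ we have (Section \ref{sec:FB})
\begin{equation}\label{eq:tr}
\e^d\|T(f)\|_1\le C\|f\|_{L^1},\qquad \lim_{\e\downarrow0}\e^d\operatorname{Tr}T(f)=\frac1{|\Omega|}\int f .
\end{equation}
The relative error in the drift law is therefore measured by
\begin{equation}
\cE(f,s):=\e^d\,\big\|U(s)^*\,T(f)\,U(s)-T(f\circ\Gamma_s)\big\|_1 .
\end{equation}

\begin{definition}\label{def:Z}
$\cZ$ is the set of points $q$ for which there is a unit vector $e$ such that
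\begin{enumerate}
\item[(a)] $e\cdot\nabla W(q)=0$ and $D^2W(q)e=0$, or
\item[(b)] $t\mapsto W(q+te)-W(q)$ vanishes to infinite order at $t=0$.
\end{enumerate}
\end{definition}
The set $\cZ$ is closed, by compactness of the unit sphere. Our main result is the following.

\begin{theorem}[Quantized drift]\label{th:1}
Let $d\ge2$, $s_0>0$ and $\e^{-\theta}\le\lambda\le\e^{\theta-1}$.
\begin{enumerate}
\item If $f\in C_c^\infty(\R^d)$ and $\Gamma_s(\supp f)\cap\cZ=\emptyset$ for $|s|\le s_0$, then
\[
\sup_{|s|\le s_0}\cE(f,s)\le C\e^{c}.
\]
\item If $\cZ$ has $(d-1)$-dimensional Hausdorff measure zero, then for every $f\in L^1(\R^d)$ we have $\sup_{|s|\le s_0}\cE(f,s)\to0$ as $\e\downarrow0$, uniformly in $\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis in (2) is generic. Condition (a) defines a semialgebraic set of $2$-jets of codimension at least $(d+1)-(d-1)=2$. Condition (b) places the $2d$-jet in a set of codimension at least $2d-(d-1)>d$. By Thom's transversality theorem, $\cZ$ generically lies in a countable union of submanifolds of codimension at least two. If $D^2W$ is positive definite everywhere, then $\cZ$ is empty.
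\end{remark}

In the plane, $\lambda$ need not grow as $\e\downarrow0$. The next theorem thus includes the scaling $h=\e$ of \cite{WLW}, for a fixed steep potential. We write $\omega^\perp=(-\omega_2,\omega_1)$.

\begin{theorem}[Uniform drift law in the plane]\label{th:2}
Let $d=2$. Suppose that on an open set of full measure $W$ is real analytic and $\omega^\perp\cdot D^2W\omega^\perp\ne0$. For every $f\in L^1(\R^2)$ and $s_0,\eta>0$ there is $\lambda_0$ such that
\[
\sup_{|s|\le s_0}\cE(f,s)\le\eta\qquad\text{whenever}\quad\lambda_0\le\lambda\le\e^{\theta-1}.
\]
\end{theorem}

\begin{remark}
This applies to every real analytic $W$ whose equipotentials are not all straight. Some condition of this kind is to be expected. For $W=x_1$ on the square lattice, $p_2$ is conserved, and the average of $\de_{p_2}E$ over $p_1$ is in general a velocity of order one.
\end{remark}

If $\sigma=0$, as in the non-magnetic model of \cite{WLW}, then $\Gamma_s$ is the identity. In that case no transport appears at any later polynomial time either.

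\begin{theorem}[Absence of transport in a trivial band]\label{th:3}
Suppose that $\sigma=0$, that $\cZ$ has $(d-1)$-dimensional Hausdorff measure zero, and that $\e^{-\theta}\le\lambda\le\e^{\theta-1}$. For every $N$ and every $f\in L^1(\R^d)$, uniformly in $\lambda$,
\[
\lim_{\e\downarrow0}\ \sup_{|s|\le\e^{-N}}\e^d\,\|U(s)^*T(f)U(s)-T(f)\|_1=0 .
\]
\end{theorem}

\subsection{Dynamics of individual wavepackets}
Convergence in trace norm is strong enough to follow pure states. Let $a_0$ be any Schwartz function with $\|a_0\|_{L^2}=1$, and consider the Bloch wavepackets of \cite{CS,WLW}:
\begin{equation}
\psi_{q,p}(x)=|\Omega|^{1/2}\e^{-d/4}\,a_0\Big(\frac{x-q}{\e^{1/2}}\Big)\Phi\Big(\frac x\e;p\Big).
\end{equation}

\begin{corollary}\label{cor}
Let $K\subset\R^d$ be compact and $r,s_0>0$. In the limit $\e\downarrow0$ of Theorem \ref{th:1}(2), and in the limit $\lambda\to\infty$ of Theorem \ref{th:2},
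\[
\sup_{|s|\le s_0}\int_{K\times\BZ}\bigg(\int_{|x-\Gamma_s(q)|>r}\big|U(s)\psi_{q,p}(x)\big|^2\,dx\bigg)dq\,dp\longrightarrow0 .
\]
In the setting of Theorem \ref{th:3} the supremum may be taken over $|s|\le\e^{-N}$.
\end{corollary}

\begin{remark}
Thus, at each slow time $s$ and for all $(q,p)$ outside a set of small measure, the exact solution is concentrated near $\Gamma_s(q)$. We do not claim this for every $(q,p)$, and we do not expect it, since packets which start inside a stable resonance island should stay there. Nor do we claim that the error in Theorem \ref{th:2} tends to zero at fixed $\lambda$.
\end{remark}

\subsection{Discussion of results and of earlier work}
The anomalous velocity was justified rigorously by Panati, Spohn and Teufel \cite{PST} on bounded time intervals, and for topologically non-trivial bands by Stiepan and Teufel \cite{ST}. For a WKB derivation see \cite{ELY}. The wavepacket expansions of Carles and Sparber \cite{CS} and of \cite{WLW} reach logarithmic times. The errors in these methods are governed by derivatives of the classical flow, which may grow exponentially. The quantization of the Hall current \cite{TKNN,BES} concerns the mean response of a filled band to a uniform field. To our knowledge, the theorems above are the first to establish macroscopic transport by Berry curvature for a dispersive band in a general non-uniform field.

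In the physics literature, quantized drift under a uniform force has been measured for a uniformly populated band \cite{Aid} and predicted for single wavepackets \cite{ZHZK}. Harmonically trapped Chern bands were studied numerically and semiclassically in \cite{KGF,RGMH}. For the Landau Hamiltonian, \eqref{eq:drift} is the $E\times B$ drift; see \cite{PR}, and \cite{BV} for non-uniform magnetic fields. There the group velocity and its resonances are absent.

A band in a harmonic trap is formally a magnetic Schr\"odinger operator on $\BZ$ with potential $E/\lambda$ \cite{POC}. For magnetic Laplacians on the two-torus, Morin and Rivi\`ere \cite{MR} showed that a non-zero flux slowly rotates the momentum and, under a geometric condition, forces eigenfunctions to equidistribute. Lechaux \cite{Le} treats long-time evolutions for a wider class of Hamiltonians on that torus. The same mechanism drives our drift. In our variables, however, the potential in \cite{MR} has size $\e^2$ and is weaker than the flux term, which has size $\e$. Here $1/\lambda\gg\e$, and the non-integrable term dominates.

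The proofs use several known ideas. The decoupling of the band follows Nenciu \cite{Ne} and \cite{PST}. The expression of Berry curvature as a double commutator is standard in the theory of the Hall effect \cite{BES}. Averaging for most initial data goes back to Anosov, Kasuga and Neishtadt \cite[Ch.~6]{AKN}, and the normal form with smooth cutoffs is that of Bambusi and Langella \cite{BL}. The main new step is to combine the criterion of Proposition \ref{prop:crit}, which involves no classical flow other than $\Gamma_s$, with observables flattened across the resonances (Sections \ref{sec:1} and \ref{sec:2}).

\section{Floquet--Bloch theory and reduction to one band}\label{sec:FB}
From now on $\mu:=1/\lambda$ and $\nu:=\lambda\e$. By \eqref{eq:range}, $\e\le\mu\le1$ and $\e\le\nu\le\e^\theta$. We may assume that $\e$ is small.

We recall some standard facts \cite{Ku,Ne}. The Bloch transform $u\mapsto\sum_me^{-ip\cdot(z+m)}\tau_mu(z)$ turns $\tau_m$ into $e^{im\cdot p}$ and $z$ into $i\nabla_p$. It turns $H_0$ into an analytic family $H(p)$ with compact resolvent. For a smooth function $g(p)=\sum g_me^{im\cdot p}$ we write $g(\tau)=\sum g_m\tau_m$. Since $E(p)$ is simple, it is real analytic, and so are its eigenprojection $P(p)$ and its reduced resolvent $R(p)$. With $\tilde H:=H_0-E(\tau)$ and $P^\perp:=1-P$, the corresponding operators satisfy
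\begin{equation}\label{eq:R}
\tilde HP=0,\qquad\tilde HR=P^\perp,\qquad RP=PR=0 .
\end{equation}
The operator $P_j:=[z_j,P]$ has fibers $i\de_{p_j}P(p)$. A direct computation with $P(p)=|\chi\rangle\langle\chi|$ gives
\begin{equation}\label{eq:F}
[P_j,P_l]P=i\cF_{jl}(\tau)P .
\end{equation}

The Bloch waves are uniformly bounded, and $g\mapsto\int g(p)\Phi(\cdot;p)\,dp$ is unitary from $L^2(\BZ)$ onto $\Ran P$. The kernel of $P$ is $P(z,z')=\int\Phi(z;p)\overline{\Phi(z';p)}\,dp$. The integrand is smooth and periodic in $p$, so
\begin{equation}\label{eq:ker}
|P(z,z')|\le C_N\langle z-z'\rangle^{-N},\qquad\int P(z,z')\Phi(z';p)\,dz'=\Phi(z;p).
\end{equation}
Moreover $P(z,z)$ is periodic with integral one over $\Omega$. Since $\||f|^{1/2}P\|_{HS}^2=\int|f(\e z)|P(z,z)\,dz$, this gives \eqref{eq:tr}.

Let $\fA$ be the algebra of families of operators, indexed by $(\e,\lambda)$, which are uniformly bounded and remain so after any finite sequence of the derivations $[z_j,\cdot\,]$ and $\e^{-1}[\tau_m,\cdot\,]$. It contains $P$, $R$, each $\tau_m$, and every $g(x)$ which is bounded together with all its derivatives. The next two lemmas are proved in Appendix \ref{app:A}.

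\begin{lemma}\label{lem:A}
Let $B\in\fA$, and let $g$ have bounded derivatives of all orders $\ge1$. Then $[g(x),B]$ and $[E(\tau),B]$ belong to $\e\fA$. With $C$ depending only on $B$,
\begin{gather*}
\|[\tau_m,B]\|\le C\e|m|,\qquad\|[g(x),B]\|\le C\e\|\nabla g\|_\infty,\\
\big\|[g(x),B]-\e\,\de_jg(x)[z_j,B]\big\|\le C\e^2\|D^2g\|_\infty .
\end{gather*}
\end{lemma}

\begin{lemma}[Reduction to one band]\label{lem:ad}
For every $N$ there is a self-adjoint $G=PGP\in\e\nu\fA$ such that the operators
\[
H_n:=P\big(\mu E(\tau)+W(x)\big)P+G,\qquad U_n(s):=e^{-isH_n/\e^2}
\]
on $\Ran P$ satisfy $\|(U(s)-U_n(s))P\|\le C\nu$ for $|s|\le\e^{-N}$.
\end{lemma}

\section{A criterion for averaging}\label{sec:crit}
We fix the constants
\[
M:=2d+4,\qquad\kappa:=\frac{\theta}{10M}.
\]

\subsection{The anomalous velocity as a commutator}
For a symbol $a$, define
\[
\Op(a):=\sum_ma_m\big(x+\tfrac\e2m\big)\tau_m,\qquad T(a):=P\Op(a)P .
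\]
This extends the notation $T(f)$. From $\|\Op(a)\|\le\sum\|a_m\|_\infty$ we get
\begin{equation}\label{eq:norm}
\|\Op(a)\|\le C\|a\|_{C^{d+1}},\qquad\|\Op(a)\|\le C\|a\|_\infty^{1/2}\|a\|^{1/2}_{C^{2d+2}} .
\end{equation}
We have $\Op(a)^*=\Op(\bar a)$, and $\Op(a)\Op(b)$ is the quantization of
\begin{equation}\label{eq:prod}
\sum_{m,m'}a_m\big(q-\tfrac\e2m'\big)\,b_{m'}\big(q+\tfrac\e2m\big)\,e^{i(m+m')\cdot p}.
\end{equation}
In particular $\Op(a)\Op(b)=\Op(ab)+O(\e\|a\|_{C^{d+2}}\|b\|_{C^{d+2}})$.

Let $\cH:=\mu E(p)+W(q)$ and $\{a,b\}:=\nabla_pa\cdot\nabla_qb-\nabla_qa\cdot\nabla_pb$. We use three vector fields:
\[
X:=\{\cH,\cdot\,\}=\mu\nabla E\cdot\nabla_q-\omega\cdot\nabla_p,\qquad Y:=(\cF(p)\omega)\cdot\nabla_q,\qquad L:=(\sigma\omega)\cdot\nabla_q .
\]

\begin{proposition}\label{prop:comm}
For every compactly supported symbol $a\in C^M$,
\[
\frac i{\e^2}[H_n,T(a)]=T\big(\e^{-1}Xa+Ya\big)+O(\nu\|a\|_{C^M}).
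\]
\end{proposition}

\begin{proof}
Normalize $\|a\|_{C^M}=1$. Lemma \ref{lem:A} gives $[G,T(a)]=P[G,\Op(a)]P=O(\e^2\nu)$. Since $E(\tau)$ commutes with $P$, we have the identity
\[
[T(\cH),T(a)]=P[\Op(\cH),\Op(a)]P+P\big[[W,P],[\Op(a),P]\big]P .
\]
By \eqref{eq:prod}, the first commutator on the right is a sum of centered differences. Taylor's formula shows that it equals $-i\e\Op(Xa)+O(\e^3)$. For the second, Lemma \ref{lem:A} gives
\[
[W,P]=\e\,\omega_j(x)P_j+O(\e^2),\qquad[\Op(a),P]=\e\Op(\de_{q_l}a)P_l+O(\e^2).
\]
Up to $O(\e)$, the factors $\omega_j(x)$ and $\Op(\de_{q_l}a)$ commute with each other and with all the $P_j$. By \eqref{eq:F}, the second term is therefore
\[
\e^2P\Op(\omega_j\de_{q_l}a)[P_j,P_l]P+O(\e^3)=i\e^2T(\cF_{jl}\omega_j\de_{q_l}a)+O(\e^3).
\]
Since $\cF$ is antisymmetric, this is $-i\e^2T(Ya)+O(\e^3)$.
\end{proof}

\subsection{Errors which are small on most states}
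Some of our errors are small in operator norm, and others in trace norm. We measure both with the unitarily invariant norm
\[
\|B\|_*:=\inf\big\{\|B_1\|+\e^d\|B_2\|_1:\ B=B_1+B_2\big\}.
\]
The following lemma is proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:tr}
Let $K\subset\R^d$ be compact.
\begin{enumerate}
\item If $r$ is a real symbol supported in $K\times\BZ$ with $\|r\|_{C^{M-1}}\le C_1\e^{-\kappa}$, then $\|T(r)\|_*\le C\|r\|_{L^1}+C'\e^\kappa$. Only $C'$ depends on $C_1$.
\item If $f_1,f_2$ are uniformly bounded and supported in $K$, and $U$ is unitary, then $B=U^*T(f_1)U-T(f_2)$ satisfies $\e^d\|B\|_1\le C\|B\|_*+C\e^d$.
\end{enumerate}
\end{lemma}

\subsection{The criterion}
By linearity we may take $f$ real. Let $f\in C_c^\infty(\R^d)$ and $f_s:=f\circ\Gamma_s$, so that $\de_sf_s=Lf_s$. Let $K$ be a compact set containing $\supp f_s$ for $|s|\le s_0$. With $\cF_m$ the Fourier coefficients of $\cF$, put
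\begin{equation}\label{eq:Rxi}
\xi:=\mu^{\kappa/(M+1)},\qquad\mathcal R:=\xi+\sum_{m\ne0}|\cF_m|\int_K\frac{\xi^2}{(m\cdot\omega)^2+\xi^2}\,dq .
\end{equation}

\begin{proposition}\label{prop:crit}
Suppose that real symbols $a_s$, supported in $K\times\BZ$ and continuously differentiable in $s$ with values in $C^M$, satisfy for $|s|\le s_0$:
\begin{enumerate}
\item[(i)] $\|a_s\|_{C^M}+\|\de_sa_s\|_{C^M}\le C_1\e^{-\kappa}$;
\item[(ii)] $\|Xa_s\|_\infty\le C_1\e^4$;
\item[(iii)] $\|a_s-f_s\|_{L^1}+\|\de_s(a_s-f_s)\|_{L^1}+\|Y(a_s-f_s)\|_{L^1}\le\eta$.
\end{enumerate}
Then $\sup_{|s|\le s_0}\cE(f,s)\le C(\eta+\mathcal R)+C'\e^\kappa$, where $C$ is independent of $C_1$ and $\eta$.
\end{proposition}

\begin{proof}
We first remove the oscillating part of the Berry curvature. Write $Yf_s-Lf_s=\sum_{m\neq0}c_me^{im\cdot p}$ with $c_m=(\cF_m\omega)\cdot\nabla f_s$, and set
\[
b_s:=-i\sum_{m\ne0}\frac{m\cdot\omega}{(m\cdot\omega)^2+\xi^2}\,c_me^{im\cdot p}.
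\]
The $C^k$ norms of $b_s$ and $\de_sb_s$ are $O(\xi^{-k-1})$. For $k\le M$ this is $O(\e^{-\kappa})$, because $\mu\geq\e$. Also
\[
Xb_s+Yf_s-Lf_s=\mu\nabla E\cdot\nabla_qb_s+\sum_{m\neq0}\frac{\xi^2}{(m\cdot\omega)^2+\xi^2}\,c_me^{im\cdot p}.
\]
Since $\mu\xi^{-2}\le\xi$, this has $L^1$ norm at most $C\mathcal R$.

Let $o_s:=a_s+\e b_s$. By Proposition \ref{prop:comm},
\begin{equation}\label{eq:defect}
\frac i{\e^2}[H_n,T(o_s)]-T(\de_so_s)=T(\e^{-1}Xa_s)+T(r_s)+\e T(Yb_s-\de_sb_s)+O(\nu\e^{-\kappa}),
\end{equation}
where
\[
r_s:=(Xb_s+Yf_s-Lf_s)+Y(a_s-f_s)-\de_s(a_s-f_s).
\]
The first term on the right of \eqref{eq:defect} is $O(\e^{1/2})$, by (i), (ii) and the second bound in \eqref{eq:norm}. The last two terms are $O(\e^\kappa)$. Lemma \ref{lem:tr}(1) applies to $r_s$. Hence \eqref{eq:defect} has $\|\cdot\|_*$ norm at most $C(\eta+\mathcal R)+C'\e^\kappa$.

Now integrate the derivative of $s'\mapsto U_n(s')^*T(o_{s-s'})U_n(s')$ from $0$ to $s$. This gives a bound of the same form for $U_n(s)^*T(o_0)U_n(s)-T(o_s)$. By (iii) and Lemma \ref{lem:tr}(1) we may replace $o_0,o_s$ by $f,f_s$. By Lemma \ref{lem:ad} we may replace $U_n$ by $U$. Lemma \ref{lem:tr}(2) then gives the bound in trace norm.
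\end{proof}

It remains to find the approximate first integrals $a_s$. They will vary on the scale
\[
\delta:=\e^{\kappa/M}.
\]

\section{Proof of Theorem \ref{th:1} by resonant normal forms}\label{sec:1}
Assertion (2) follows from (1). Indeed, the orbit over $|s|\le s_0$ of a ball of radius $r\le1$ has volume $O(r^{d-1})$. So the closed set $\bigcup_{|s|\le s_0}\Gamma_s(\cZ)$ is null, and the functions allowed in (1) are dense in $L^1$. By \eqref{eq:tr},
\begin{equation}\label{eq:L1}
\cE(f,s)\le C\|f\|_{L^1},
\end{equation}
so convergence extends to all of $L^1$.

To prove (1), let $K_0:=\bigcup_{|s|\le s_0}\supp f_s$, and let $K$ be a compact neighborhood of $K_0$ disjoint from $\cZ$. We need the following bounds, proved in Appendix \ref{app:C}.

\begin{lemma}\label{lem:sub}
There is $\beta\in(0,1]$ such that, for all unit vectors $e$, all orthogonal projections $\Pi$ of rank two and all $r\in(0,1]$,
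\begin{gather*}
\big|K\cap\{|e\cdot\omega|\le r\}\big|\le Cr,\qquad\big|K\cap\{|\Pi\omega|\le r\}\big|\le Cr^2,\\
\big|K\cap\{|e\cdot\omega|+|e\cdot D^2We|\le r\}\big|\le Cr^{1+\beta}.
\end{gather*}
\end{lemma}

Set $\rho:=\delta^{1/5}$ and $\ell:=\rho^{-\beta/(4d)}$. Let $\mathcal N$ be the set of directions $e_m:=m/|m|$, with $m\in\Lambda$ and $0<|m|\le\ell$, taken up to sign. It has $O(\ell^d)$ elements, and any two of them make an angle of at least $c\ell^{-2}$. Let $\cS$ be the class of families of symbols with
\[
|\de_q^\alpha\de_p^{\alpha'}a|\le C_{\alpha\alpha'}\delta^{-|\alpha|},
\]
and let $\delta^\infty\cS:=\bigcap_k\delta^k\cS$. Note that $\mu\le\e^\theta\le\delta^4$.

\subsection{Flattening an observable across the resonances}

\begin{lemma}\label{lem:flat}
There is a linear map $f\mapsto f^\flat$ from smooth functions supported in $K_0$ to smooth functions supported in $K$ such that, uniformly for $f$ bounded in $C^\infty$,
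\[
f^\flat\in\cS,\qquad\|f^\flat-f\|_{W^{1,1}}\le C\rho^{\beta/2},
\]
and $e\cdot\nabla f^\flat=0$ on $\{|e\cdot\omega|<3\delta\}$ for every $e\in\mathcal N$.
\end{lemma}

\begin{proof}
We first cut out the double resonances, and the points where a resonant hypersurface is tangent to its own direction. Let $\Pi_{ee'}$ be the projection onto the span of $e,e'\in\mathcal N$, and put
\[
g:=f\prod_{e\ne e'}\Big(1-\zeta\Big(\frac{|\Pi_{ee'}\omega|}\rho\Big)\Big)\prod_e\Big(1-\zeta\Big(\frac{|(e\cdot\omega,\ e\cdot D^2We)|}\rho\Big)\Big).
\]
There are $O(\ell^{2d})=O(\rho^{-\beta/2})$ factors. Each has gradient $O(\rho^{-1})$ and, by Lemma \ref{lem:sub}, differs from $1$ on a subset of $K$ of measure $O(\rho^{1+\beta})$. Hence
\[
\|g-f\|_{W^{1,1}}\le C\rho^{\beta/2},\qquad|\de^\alpha g|\le C_\alpha\rho^{-2|\alpha|}.
\]
Call a point \emph{bad} if $|e\cdot\omega|\le7\delta$ there for two different $e\in\mathcal N$, or if $|e\cdot\omega|\le7\delta$ and $|e\cdot D^2We|\le\frac34\rho$ for one $e\in\mathcal N$. In the first case $|\Pi_{ee'}\omega|\le C\ell^2\delta\le C\rho^4$. In both cases $g$ vanishes on a ball of radius $c\rho$ about the point.

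Next we treat the simple resonances. Let
\[
\mathcal G_e:=\{|e\cdot\omega|<7\delta,\ |e\cdot D^2We|>\rho/2\}.
\]
For $q\in\mathcal G_e$, the derivative of $t\mapsto e\cdot\omega(q+te)$ has modulus at least $\rho/4$ on $|t|\le c\rho$. So this function has a unique zero $t(q)$ there, and $|t(q)|\le C\delta/\rho=C\rho^4$. The map $\pi_e(q):=q+t(q)e$ is locally constant in the direction $e$, and implicit differentiation gives $|\de^\alpha\pi_e|\le C_\alpha\rho^{1-2|\alpha|}$ for $|\alpha|\ge1$. Define
\[
u_e:=\zeta\Big(\frac{e\cdot\omega}{3\delta}\Big)(g\circ\pi_e-g)\ \text{ on }\mathcal G_e,\quad u_e:=0\ \text{ elsewhere},\qquad f^\flat:=g+\sum_{e\in\mathcal N}u_e .
\]
Every $u_e$ vanishes near every bad point. A boundary point of $\mathcal G_e$ is either bad or outside the support of the cutoff, so $u_e$ is smooth. Near a point which is not bad, at most one $u_e$ is non-zero. Therefore, near a point with $|e\cdot\omega|<3\delta$, either $f^\flat=0$ or $f^\flat=g\circ\pi_e$. In both cases $e\cdot\nabla f^\flat=0$.

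The chain rule gives $|\de^\alpha(g\circ\pi_e)|\le C_\alpha\rho^{-3|\alpha|}$, so $f^\flat\in\cS$. Finally $|g\circ\pi_e-g|\le C\delta\rho^{-3}$, whence $|u_e|+|\nabla u_e|\le C\rho^{-3}$. The support of $u_e$ lies in $K$ and has measure $O(\delta)$. Thus $\sum_e\|u_e\|_{W^{1,1}}\le C\ell^d\delta\rho^{-3}\le C\rho$.
\end{proof}

\subsection{From flattened observables to approximate first integrals}

\begin{lemma}\label{lem:nf}
For every $N$ there is a symbol $a$, depending linearly on $f^\flat$ and supported in $\supp f^\flat\times\BZ$, such that $a-f^\flat\in\delta^2\cS$ and $\{W+\mu E,a\}\in\e^N\cS$.
\end{lemma}

\begin{proof}
Besides $E,f^\flat\in\cS$ and $\{W,f^\flat\}=0$, we use only two properties:
\begin{enumerate}
\item[(P1)] $\{\cS,\cS\}\subset\delta^{-1}\cS$.
\item[(P2)] For each $v\in\cS$ there are $g\in\delta^{-1}\cS$ and $Z\in\cS$, independent of $f^\flat$, with $\{g,W\}+v-Z\in\delta^\infty\cS$ and $\{Z,f^\flat\}=0$.
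\end{enumerate}
The first is clear. For the second, put $\zeta_m:=\zeta(e_m\cdot\omega/\delta)$ and
\begin{equation}\label{eq:hom}
g:=i\sum_{0<|m|\le\ell}\frac{1-\zeta_m}{m\cdot\omega}\,v_me^{im\cdot p},\qquad Z:=v_0+\sum_{0<|m|\le\ell}\zeta_mv_me^{im\cdot p}.
\end{equation}
The remainder $\sum_{|m|>\ell}v_me^{im\cdot p}$ is in $\delta^\infty\cS$, because $\ell$ is a negative power of $\delta$. By Lemma \ref{lem:flat}, $\zeta_m\,m\cdot\nabla f^\flat=0$, so $\{Z,f^\flat\}=0$.

Treat $\mu$ for the moment as an indeterminate. Let $\mathbf g=\sum_{k=1}^J\mu^kg^{(k)}$ and $\operatorname{ad}\mathbf g=\{\mathbf g,\cdot\,\}$. For $1\le k\le J$, the coefficient of $\mu^k$ in the formal series $e^{\operatorname{ad}\mathbf g}(W+\mu E)$ has the form $\{g^{(k)},W\}+v^{(k)}$. Here $v^{(1)}=E$, and $v^{(k)}$ is a finite combination of iterated brackets of $g^{(1)},\dots,g^{(k-1)}$ with $E$ or with $\{g^{(i)},W\}$, $i<k$. Choose $g^{(k)}$ and $Z^{(k)}$ successively by (P2). By (P1) and induction,
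\[
v^{(k)},\ \{g^{(k)},W\}\in\delta^{2-2k}\cS,\qquad g^{(k)}\in\delta^{1-2k}\cS .
\]
Through order $J$, the coefficients of $\{e^{\operatorname{ad}\mathbf g}(W+\mu E),f^\flat\}$ then lie in $\delta^\infty\cS$. Since $e^{-\operatorname{ad}\mathbf g}$ preserves brackets, the same is true of $\{W+\mu E,e^{-\operatorname{ad}\mathbf g}f^\flat\}$.

Let $a=\sum_{k=0}^J\mu^ka^{(k)}$ be the truncation of $e^{-\operatorname{ad}\mathbf g}f^\flat$, evaluated at the actual value of $\mu$. Then $a^{(0)}=f^\flat$, $a^{(k)}\in\delta^{-2k}\cS$, and
\[
\{W+\mu E,a\}-\mu^{J+1}\{E,a^{(J)}\}\in\delta^\infty\cS .
\]
As $\mu\le\delta^4$, the lemma follows by taking $J$ large.
\end{proof}

\subsection{Conclusion of the proof}
Apply Lemmas \ref{lem:flat} and \ref{lem:nf}, with $N=4$, to $f_s$, and call the result $a_s$. Both constructions are linear and independent of $s$, so $\de_sa_s$ is obtained from $\de_sf_s$ in the same way. Condition (i) of Proposition \ref{prop:crit} holds because $\delta^{-M}=\e^{-\kappa}$. Condition (ii) holds by construction, and (iii) holds with $\eta=C(\rho^{\beta/2}+\delta)$. The first bound of Lemma \ref{lem:sub} gives $\mathcal R\le C\xi$, and $\xi\le\e^{\theta\kappa/(M+1)}$. All errors are positive powers of $\e$, which proves Theorem \ref{th:1}. \qed

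\section{Proof of Theorem \ref{th:2} by KAM theory}\label{sec:2}
At fixed $\mu$, no normal form of finite order achieves condition (ii). We replace it by the invariant tori of $\cH$. In this section all limits are taken as $\mu\to0$, uniformly in $\e$ subject to \eqref{eq:range}. In particular $\e$ and $\delta$ tend to zero. We use the following form of the theorem of P\"oschel \cite{Po}; see also \cite{CG}.

\begin{theorem}[Smooth interpolation of KAM tori]\label{th:KAM}
Let $O\subset\R^2$ be a closed disc. Let $h_\mu(q,p)$ be real analytic in $(q,p,\mu)$ near $O\times\BZ\times\{0\}$. Suppose that $h_0=h_0(q)$ and that $\nabla h_0$ is a diffeomorphism near $O$. Fix $\gamma_0>0$ and an integer $k\geq1$. For small $\mu$ there is a $C^k$ embedding $\Psi_\mu$ of a fixed neighborhood of $O\times\BZ$, converging to the identity in $C^k$ as $\mu\to0$, with the following property. If $q\in O$ and $|m\cdot\nabla h_0(q)|\ge\gamma_0|m|^{-2}$ for all $m\in\Lambda\setminus\{0\}$, then $\Psi_\mu(\{q\}\times\BZ)$ is invariant under the Hamiltonian flow of $h_\mu$.
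\end{theorem}

\subsection{Reduction to a coordinate rectangle}
Let $\mathcal O$ be the open set of full measure in the hypothesis. At a point of $\mathcal O$ where $m\cdot\omega=0$ with $m\neq0$, we have $m\cdot\nabla(m\cdot\omega)\ne0$. So each set $\{m\cdot\omega=0\}$ is null, and $\mathcal R\to0$ by dominated convergence.

The critical points of $W$ form a closed null set which is invariant under $\Gamma_s$. By \eqref{eq:L1} we may assume that $f$ is smooth, with compact support disjoint from this set. We also have
\[
\cE(f,s+s')\le\cE(f,s)+\cE(f_s,s').
\]
Take a finite partition of unity near the compact orbit of $\supp f$, and divide $[-s_0,s_0]$ into short steps. This reduces the theorem to the following situation. There are coordinates $y=(y_1,y_2)$ near $K$, with $y_1=W$, in which $K$ is a rectangle $I\times[0,l]$. For $|s|\le s_0$, the support of $f_s$ is at distance at least $4c_0>0$ from its boundary. We regard $f_s$ as a function of $y$.

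\subsection{A coordinate which is conserved on a large set}
Fix $\eta>0$ and let $\vartheta:=\arg\omega$. The condition $\omega^\perp\cdot D^2W\omega^\perp\ne0$ says that $(W,\vartheta)$ are local coordinates. It also implies that $e^{tW}$ has invertible Hessian at the given point for some $t\ne0$, because
\[
\det(D^2W+t\,\omega\otimes\omega)=\det D^2W+t\,\omega^\perp\cdot D^2W\omega^\perp .
\]
By Vitali's covering theorem, we can cover $K$ up to measure $\eta$ by finitely many disjoint closed discs $O_i\subset\mathcal O\cap\operatorname{int}K$, such that $(W,\vartheta)$ and $\nabla e^{t_iW}$, for some $t_i\neq0$, are diffeomorphisms near $O_i$. For $\gamma_1$ small enough, the compact set
\[
\cD:=\Big\{q\in\bigcup_iO_i:\ |m\cdot\omega|\ge\gamma_1|\omega||m|^{-2}\text{ for all }m\in\Lambda\setminus\{0\}\Big\}
\]
satisfies $|K\setminus\cD|\le2\eta$. The Diophantine condition here depends only on $\vartheta$. Let $\cD'\subset\cD$ be the support of Lebesgue measure restricted to $\cD$.

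\begin{lemma}\label{lem:Theta}
For each $k\ge2$ and small $\mu$ there is a function $\Theta(q,p)$ on a fixed neighborhood of $K\times\BZ$, with $\|\Theta-y_2\|_{C^k}\to0$, such that
\[
|X\Theta|\le C_{k,\eta}\operatorname{dist}\big((\cH,\Theta),\cD'\big)^{k-1},
\]
the distance being taken in the coordinates $y$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{th:KAM} to $h_\mu=e^{t_i\cH}$ on a disc slightly larger than $O_i$, with $\gamma_0=\gamma_1\min|\nabla h_0|$. The Hamiltonians $h_\mu$ and $\cH$ have the same orbits. Let $\vartheta_i$ be $\vartheta$ evaluated at the $q$-component of $\Psi_\mu^{-1}(q,p)$. Then $\vartheta_i\to\vartheta$ in $C^k$, and $X\vartheta_i=0$ wherever the value of $\vartheta_i$ satisfies the Diophantine condition.

Near $O_i$ write $y_2=g_i(W,\vartheta)$. Define $\Theta:=g_i(\cH,\vartheta_i)$ for $q$ near $O_i$, and glue these functions to $y_2$ using fixed cutoffs with disjoint supports. Then $\Theta\to y_2$ in $C^k$. Suppose that the point with coordinates $(\cH,\Theta)(q,p)$ lies in $\cD\cap O_i$. For small $\mu$, $q$ is then near $O_i$, and $\vartheta_i(q,p)$ is the value of $\vartheta$ at that point. Since $X\cH=0$, we conclude that $X\Theta(q,p)=0$.

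The functions $(\cH,\Theta,p)$ are coordinates, $C^k$-close to $(y,p)$. So $X\Theta=u(\cH,\Theta,p)$, where $u$ is bounded in $C^{k-1}$ and vanishes on $\cD'\times\BZ$. If a $C^1$ function vanishes on $\cD'$, so does its gradient: otherwise $\cD'$ would locally lie in a curve, which is a null set. By induction all $y$-derivatives of $u$ of order less than $k-1$ vanish on $\cD'\times\BZ$. Taylor's formula completes the proof.
\end{proof}

\subsection{A staircase observable}
Let $\mathbf 1_\delta\in[0,1]$ be the convolution, in the variables $y$, of the indicator of $\cD$ with a non-negative mollifier supported in the ball of radius $\delta$. It vanishes at distance greater than $\delta$ from $\cD'$. Define
\[
\tilde y(y):=\int_0^{y_2}\mathbf 1_\delta(y_1,t)\,dt,\qquad n(y_1):=\int_0^l\big(1-\mathbf 1_\delta(y_1,t)\big)\,dt,
\]
so that $0\le y_2-\tilde y\le n$ on $K$, and $\int_In\le C\eta$ for small $\delta$. Put
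\[
f_s^\flat(y):=\zeta\big(n(y_1)/c_0\big)\,f_s\big(y_1,\tilde y(y)\big),\qquad a_s:=f^\flat_s(\cH,\Theta).
\]
The function $f_s^\flat$ vanishes within distance $2c_0$ of the boundary of $K$. For small $\mu$, $a_s$ therefore extends by zero to a symbol supported in $K\times\BZ$. We choose $k>M$ so large that $\delta^{k-1}\le\e^4$, and check the conditions of Proposition \ref{prop:crit}.

Condition (i) holds because each derivative costs at most a factor $\delta^{-1}$. For (ii), we have $Xa_s=(\de_{y_2}f_s^\flat)(\cH,\Theta)\,X\Theta$, and $\de_{y_2}f^\flat_s$ contains the factor $\mathbf 1_\delta$. Lemma \ref{lem:Theta} gives $Xa_s=O(\delta^{k-1})$. The constant $C_1$ depends on $\eta$.

For (iii), let $v_s:=f^\flat_s-f_s$. With $C$ independent of $\eta$,
\[
|v_s|+|\de_sv_s|+|\de_{y_2}v_s|\le C\big(n(y_1)+1-\mathbf 1_\delta(y)\big),
\]
and the right side has integral at most $C\eta$ over $K$. The derivative $\de_{y_1}v_s$ may be large, but it does not enter. Indeed $Y\cH=(\cF\omega)\cdot\omega=0$, so
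\[
Y\big(v_s(\cH,\Theta)\big)=(\de_{y_2}v_s)(\cH,\Theta)\,Y\Theta .
\]
Since $(\cH,\Theta)\to y$ in $C^1$, the term $v_s(\cH,\Theta)$ contributes at most $C\eta$ to (iii) for small $\mu$, and $f_s(\cH,\Theta)-f_s$ contributes $o(1)$.

Proposition \ref{prop:crit} now gives $\limsup\sup_{|s|\le s_0}\cE(f,s)\le C\eta$, with $C$ independent of $\eta$. Since $\eta$ is arbitrary, Theorem \ref{th:2} follows. \qed

\section{Proof of Theorem \ref{th:3} on trivial bands}
By \eqref{eq:L1} we may take $f\in C_c^\infty(\R^d\setminus\cZ)$. We use the notation of Section \ref{sec:1}, and carry out the normal form on operators instead of symbols.

A line bundle over a torus is trivial if its Chern numbers vanish. So $\Phi(z;p)$ can be chosen smooth and periodic in $p$. The Wannier function $w:=\int\Phi(\cdot;p)\,dp$ then decays faster than any power, and the functions $w_\gamma:=\tau_{-\gamma}w$, $\gamma\in\Lambda$, form an orthonormal basis of $\Ran P$. For an operator $B$ on $\Ran P$, write $B_m(\gamma):=\langle w_\gamma,Bw_{\gamma+m}\rangle$. Let $\hat\cS$ be the class of families with
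\[
|\nabla_\gamma^\alpha B_m(\gamma)|\le C_{\alpha k}(\e/\delta)^{|\alpha|}\langle m\rangle^{-k}\quad\text{for all }\alpha,k,
\]
where $\nabla_\gamma$ denotes lattice differences. These operators are uniformly bounded, by Schur's test. For a function $g(q)$, let $\hat g$ be the diagonal operator with entries $g(\e\gamma)$. Then
\[
\big(T(g)-\hat g\big)_m(\gamma)=\big\langle w,\big(g(\e\gamma+\e z)-g(\e\gamma)\big)w_m\big\rangle .
\]
It follows that $T(W)-\hat W\in\e\hat\cS$ and $\|T(f^\flat)-\widehat{f^\flat}\|\le C\e/\delta$. Also $P\fA P\subset\hat\cS$, since $B_m(\gamma)=\langle w,\tau_\gamma B\tau_{-\gamma}w_m\rangle$ and operators in $\fA$ satisfy \eqref{eq:decay}. As $\e\le\mu$, we obtain
\[
H_n=\hat W+\mu B_0,\qquad B_0\in\hat\cS .
\]

We verify (P1) and (P2) for $\hat\cS$, $\hat W$, $\widehat{f^\flat}$ and the bracket $\{B,B'\}:=\frac i\e[B,B']$. In the formula
\[
(BB')_m(\gamma)=\sum_{m'}B_{m'}(\gamma)B'_{m-m'}(\gamma+m'),
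\]
replacing $\gamma+m'$ by $\gamma$ gives an expression symmetric in $B,B'$, with an error in $(\e/\delta)\hat\cS$. This proves (P1). Next,
\[
\{B,\hat W\}_m(\gamma)=i\,d_m(\e\gamma)B_m(\gamma),\qquad d_m(q):=\frac{W(q+\e m)-W(q)}\e=m\cdot\omega+O(\e|m|^2).
\]
Since $\e\ell\ll\delta$, we have $|d_m|\ge\frac12\delta|m|$ on the support of $1-\zeta_m$ for $0<|m|\le\ell$. So we may use \eqref{eq:hom} for the matrix entries, at $q=\e\gamma$, with $d_m$ in place of the denominator $m\cdot\omega$. If $Z_m(\gamma)\ne0$ and $m\neq0$, the segment from $\e\gamma$ to $\e(\gamma+m)$ lies in $\{|e_m\cdot\omega|<3\delta\}$, and $f^\flat$ is constant on it. Thus $Z$ commutes with $\widehat{f^\flat}$, which proves (P2).

The proof of Lemma \ref{lem:nf}, with $B_0$ in place of $E$, now yields an operator $Q\in\hat\cS$ with
\[
\|Q-\widehat{f^\flat}\|\le C\delta^2,\qquad\|[H_n,Q]\|\le C\e^{N+3}.
\]
Hence $\|U_n(s)^*QU_n(s)-Q\|\le C\e$ for $|s|\le\e^{-N}$. By \eqref{eq:tr} and Lemma \ref{lem:flat}, $\|Q-T(f)\|_*\le C\e^c$. Lemmas \ref{lem:ad} and \ref{lem:tr}(2) complete the proof. \qed

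\section{Proof of Corollary \ref{cor} on individual wavepackets}
In the variable $z$, the packet is $|\Omega|^{1/2}g_q(z)\Phi(z;p)$ with $g_q(z)=\e^{d/4}a_0((\e z-q)/\e^{1/2})$. By \eqref{eq:ker},
\[
\|P^\perp\psi_{q,p}\|\le C\int\langle v\rangle^{-d-2}\|g_q(\cdot+v)-g_q\|_{L^2}\,dv=O(\e^{1/2}).
\]
Lemma \ref{lem:ad} then gives $\|P^\perp U(s)\psi_{q,p}\|\to0$ uniformly. Since $|\Phi|^2$ is periodic with mean $1/|\Omega|$, we also have $\|\psi_{q,p}\|\to1$ and $\langle\psi_{q,p},T(f_s)\psi_{q,p}\rangle-f_s(q)\to0$ uniformly, for $f\in C_c^\infty$.

For every $u\in L^2$,
\[
\iint|\langle\psi_{q,p},u\rangle|^2\,dq\,dp=|\Omega|\int\|P(\bar g_qu)\|^2\,dq\le|\Omega|\,\e^d\|u\|^2 .
\]
By the singular value decomposition and the Cauchy--Schwarz inequality, it follows that $\iint|\langle\psi_{q,p},B\psi_{q,p}\rangle|\,dq\,dp\le|\Omega|\e^d\|B\|_1$ for trace class $B$. Therefore
\begin{equation}\label{eq:wp}
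\int_{K\times\BZ}\bigg|\int f\,|U(s)\psi_{q,p}|^2dx-f(\Gamma_s(q))\bigg|\,dq\,dp\le|\Omega|\,\cE(f,s)+o(1).
\end{equation}
Choose finitely many smooth functions $f$ with values in $[0,1]$, each supported in a ball of diameter $r$, such that at every point of the orbit of $K$ one of them equals $1$. Up to $o(1)$, the mass of $U(s)\psi_{q,p}$ at distance greater than $r$ from $\Gamma_s(q)$ is at most the sum of the corresponding integrands in \eqref{eq:wp}. The corollary follows from Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}. \qed

\appendix

\section{Proofs of Lemmas \ref{lem:A} and \ref{lem:ad}}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Let $1_\gamma$ be the indicator of $\Omega+\gamma$. The operator $\sum_\gamma\gamma1_\gamma$ commutes with $z$ and differs from it by a bounded operator. Its iterated commutators with $B$ are therefore bounded, and so
\begin{equation}\label{eq:decay}
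\|1_\gamma B1_{\gamma'}\|\le C_k\langle\gamma-\gamma'\rangle^{-k}\quad\text{for all }k .
\end{equation}
In the block $1_\gamma[g(\e z),B]1_{\gamma'}$, replace $g$ by its Taylor polynomial at $\e\gamma$ of degree zero or one. On the two cells the remainder is at most $C\e\langle\gamma-\gamma'\rangle\|\nabla g\|_\infty$ or $C\e^2\langle\gamma-\gamma'\rangle^2\|D^2g\|_\infty$, respectively. Also $\de_jg(\e z)-\de_jg(\e\gamma)=O(\e\|D^2g\|_\infty)$ on $\Omega+\gamma$. Schur's test gives the two bounds involving $g$.

Writing $\tau_m$ as a product of $O(|m|)$ generators gives $\|[\tau_m,B]\|\le C\e|m|$. It also shows that each seminorm of $\e^{-1}[\tau_m,B]$ in $\fA$ grows polynomially in $m$. Hence $[E(\tau),B]\in\e\fA$. Finally, $[z_j,\cdot\,]$ commutes with $[g,\cdot\,]$. With $\de:=\e^{-1}[\tau_m,\cdot\,]$ and $\tilde g:=\e^{-1}(g(\cdot+\e m)-g)\in\fA$, we have
\[
\de[g,B]=[g,\de B]+[\tilde g,B]\tau_m+\e\tilde g\,\de B .
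\]
Induction on the number of derivations gives $[g,B]\in\e\fA$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ad}]
We have $U(s)=e^{-isH/\e^2}$ with $H=\mu\tilde H+H_1$ and $H_1:=\mu E(\tau)+W(x)$. By Lemma \ref{lem:A}, $[H_1,\fA]\subset\e\fA$. In particular the off-diagonal part $B_0:=[P,[P,H_1]]$ of $H_1$ lies in $\e\fA$. We claim that for every $k\geq0$ there is a unitary $\mathcal U_k\in1+\nu\fA$ with
\[
H^{(k)}:=\mathcal U_k^*H\,\mathcal U_k=\mu\tilde H+(H_1-B_0)+G_k+B_k,
\]
where $G_k\in\e\nu\fA$ commutes with $P$, $B_k\in\e\nu^k\fA$ is off-diagonal, and both are self-adjoint.

For $k=0$ take $\mathcal U_0=1$ and $G_0=0$. Given the claim for $k$, let
\[
\Xi:=-\mu^{-1}(RB_kP-PB_kR)\in\nu^{k+1}\fA .
\]
This operator is skew-adjoint, and $[\mu\tilde H,\Xi]=-B_k$ by \eqref{eq:R}. Hence $[H^{(k)},\Xi]+B_k\in\e\nu^{k+1}\fA$. Duhamel's formula for the derivations gives $e^{t\Xi}\in1+\nu\fA$, uniformly in $|t|\le1$. Therefore
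\[
e^{-\Xi}H^{(k)}e^{\Xi}=H^{(k)}+\int_0^1e^{-t\Xi}[H^{(k)},\Xi]e^{t\Xi}\,dt\ \in\ H^{(k)}-B_k+\e\nu^{k+1}\fA .
\]
Splitting the last term into diagonal and off-diagonal parts proves the claim for $k+1$. These identities hold on $D(H_0)\cap D(|z|)$, which is a core for $H$. This core is preserved by $P$, $\Xi$ and $e^{t\Xi}-1$, since they belong to $\fA$ and have range in $D(H_0)$.

The operator $H^{(k)}-B_k$ commutes with $P$, and its restriction to $\Ran P$ is $H_n$ with $G=PG_kP$. By Duhamel's formula,
\[
\|(U(s)-U_n(s))P\|\le C\nu+C|s|\e^{-1}\nu^k .
\]
Since $\nu\le\e^\theta$, it remains to take $k$ large.
\end{proof}

\section{Proof of Lemma \ref{lem:tr}}\label{app:B}
Fix $g\in C_c^\infty(\R^d)$ with $0\le g\le1$ and $g=1$ near $K$.

(1) Let $\Op_L(a):=\sum a_m(x)\tau_m$. It differs from $\Op(a)$ by $O(\e\|a\|_{C^{d+3}})$. The kernel of $\Op_L(a)P$ is $\int a(\e z,p)\Phi(z;p)\overline{\Phi(z';p)}\,dp$, so
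\begin{equation}\label{eq:HS}
\|\Op_L(a)P\|_{HS}^2=\iint|a(\e z,p)|^2|\Phi(z;p)|^2\,dp\,dz\le C\e^{-d}\|a\|_{L^2}^2 .
\end{equation}
With $\tilde r:=\e^{-\kappa}r$, factor $r=r_1r_2$, where
\[
r_1:=\e^{\kappa/2}g(q)(1+\tilde r^2)^{1/4},\qquad r_2:=\e^{\kappa/2}\tilde r(1+\tilde r^2)^{-1/4}.
\]
Then $\|r_i\|_{L^2}^2\le\|r\|_{L^1}+C\e^\kappa$ and $\|r_i\|_{C^{M-1}}\le C'\e^{-2M\kappa}$. By \eqref{eq:prod},
\[
T(r)=\big(\Op_L(r_1)P\big)^*\Op_L(r_2)P+O(\e^{1-4M\kappa}).
\]
The trace norm of the first term is controlled by \eqref{eq:HS}, and $1-4M\kappa\ge\kappa$.

(2) Let $\Pi$ be the spectral projection of $T(g)$ for $[\frac12,1]$. Its rank is at most $2\operatorname{Tr}T(g)\le C\e^{-d}$. For bounded $f$ supported in $K$,
\[
\|T(f)(1-\Pi)\|_1\le2\|T(f)(1-T(g))\|_1\le2\|Pf\|_{HS}\,\|1_KP(1-g)\|_{HS}\le C .
\]
The last step uses \eqref{eq:ker} and the fact that $K$ and $\supp(1-g)$ are at distance at least $c/\e$ in the variable $z$. So $B$ is within $O(1)$, in trace norm, of an operator of rank at most $C\e^{-d}$. Let $\Pi'$ be the projection onto the range of that operator. For any decomposition $B=B_1+B_2$,
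\[
\|B\|_1\le\|\Pi'B\|_1+C\le C\e^{-d}\|B_1\|+\|B_2\|_1+C .\qed
\]

\section{Proof of Lemma \ref{lem:sub}}\label{app:C}
By compactness, it suffices to prove each bound for $q$ near a point $q_0\in K$, and for $e$ or $\Pi$ near a fixed value at which the functions in question vanish at $q_0$.

Let $\Pi$ have rank one or two, with $\Pi\omega(q_0)=0$. Since condition (a) of Definition \ref{def:Z} fails at $q_0$, the matrix $D^2W(q_0)$ is injective on $\Ran\Pi$. So $q\mapsto\Pi\omega(q)$ is a submersion onto $\Ran\Pi$ near $q_0$, uniformly for nearby $\Pi$. This gives the first two bounds.

For the third, let $v:=e\cdot\omega$. At the base point $\nabla v=D^2We$ is non-zero and orthogonal to $e$. Choose orthonormal coordinates $(t,u,q')$ centered at $q_0$ and depending smoothly on $e$, with $t$ along $e$ and $\de_uv\ne0$. By the implicit function theorem,
\[
v=v_1\cdot\big(u-g(t,q')\big),
\]
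where $v_1\neq0$, and $v_1$ and $g$ are smooth in all variables including $e$. Since condition (b) fails, $t\mapsto v(q_0+te)$ does not vanish to infinite order. Hence $\de_t^kg\ne0$ at the base point for some $k\ge2$, and $|\de_t^kg|\ge c$ nearby.

If $|v|+|\de_tv|\le r$, then $|u-g|\le Cr$ and $|\de_tg|\le Cr$. A function on an interval whose $(k-1)$st derivative has modulus at least $c$ is $O(r)$ only on a set of measure $O(r^{1/(k-1)})$ \cite{CCW}. Applying this to $\de_tg$ and using Fubini's theorem gives the bound $Cr^{1+1/(k-1)}$. We take $\beta$ to be the least value of $1/(k-1)$ over a finite cover, or $\beta=1$ if there is no such base point. \qed

\end{document}
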